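\documentclass[reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ee}{\mathrm{e}}

\begin{document}
\title{Vertex degree sums for matchings in $k$-uniform hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $k\ge4$, every sufficiently large $n$ and every $2\le s\le n/k$, we find the exact degree sum of two adjacent vertices that forces a matching of size $s$ in a $k$-uniform hypergraph of order $n$. We do this both with and without the assumption that no vertex is isolated. The case $k=3$ is due to Zhang, Zhao and Lu. The case $s=n/k$ solves their problem on perfect matchings: the threshold comes from one construction when $k\le6$ and from another when $k\ge7$.
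\end{abstract}

\maketitle

\section{Introduction}

A \emph{$k$-graph} $H$ consists of a finite vertex set $V(H)$ and a family $E(H)$ of $k$-subsets of $V(H)$, called edges. A \emph{matching} is a set of pairwise disjoint edges, and it is \emph{perfect} if its union is $V(H)$. The \emph{degree} $\deg(v)$ counts the edges that contain $v$. Two vertices are \emph{adjacent} if they lie in a common edge. When $H$ has an edge, we put
\[
\sigma_2'(H)=\min\{\deg(u)+\deg(v): u\text{ and }v\text{ are adjacent}\}.
\]

The minimum vertex degree that forces a perfect matching in a large $3$-graph was found by K\"uhn, Osthus and Treglown \cite{KOT} and by Khan \cite{Khan}. Alon, Frankl, Huang, R\"odl, Ruci\'nski and Sudakov \cite{AFHRRS} connected the problem for general $k$ with tail bounds for sums of independent random variables. The bound that is needed, Feige's conjecture, was proved in 2026 \cite{Fu,NW,Ling}, and exact degree thresholds followed; see \cite{MS} for an account. Degree sums over non-edges, a parameter different from $\sigma_2'$, are studied in \cite{BPR,GKLY,WX}.

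Zhang, Zhao and Lu proved the following theorem on $\sigma_2'$.

\begin{theorem}\cite{ZZL1}\label{thm:zzl}
Let $n$ be a sufficiently large multiple of $3$. Every $3$-graph $H$ of order $n$ with no isolated vertex and with $\sigma_2'(H)>\frac23n^2-\frac83n+2$ has a perfect matching.
\end{theorem}

They later extended it to matchings of every size in $3$-graphs \cite{ZZL2}. Wang and Zhang \cite{WZ} showed that the bound can be lowered to $(3/5+o(1))n^2$ if subgraphs of the extremal $3$-graph are excluded. We know of no corresponding result for any $k\ge4$.

For $1\le\ell\le k$, let $H^\ell_{n,k,s}$ be the $k$-graph of order $n$ whose edges are the $k$-sets with at least $\ell$ vertices in a fixed set of size $\ell s-1$. It has no matching of size $s$. For $k\ge3$ and $2\le s\le n/k$,
\begin{align*}
\sigma_2'(H^1_{n,k,s})&=2\binom{n-1}{k-1}-2\binom{n-s}{k-1},\qquad
\sigma_2'(H^k_{n,k,s})=2\binom{ks-2}{k-1},\\
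\sigma_2'(H^{k-1}_{n,k,s})&=2\binom{(k-1)s-2}{k-1}+\bigl(n-(k-1)s+2\bigr)\binom{(k-1)s-2}{k-2}.
\end{align*}
Our main result extends Theorem~\ref{thm:zzl} to all uniformities and all matching sizes. Neither $H^1_{n,k,s}$ nor $H^{k-1}_{n,k,s}$ has an isolated vertex, so the bound is best possible.

\begin{theorem}\label{thm:main}
For every $k\ge4$ there is $n_0$ with the following property. Let $n\ge n_0$ and $2\le s\le n/k$, and let $H$ be a $k$-graph of order $n$ with no isolated vertex. If
\[
\sigma_2'(H)>\max\bigl\{\sigma_2'(H^1_{n,k,s}),\ \sigma_2'(H^{k-1}_{n,k,s})\bigr\},
\]
then $H$ has a matching of size $s$.
\end{theorem}

When $s=n/k$, the maximum is $\sigma_2'(H^{k-1}_{n,k,s})$ for $k\le6$ and $\sigma_2'(H^1_{n,k,s})$ for $k\ge7$. Thus Theorem~\ref{thm:main} gives a positive answer to the problem posed in \cite[Section~5]{ZZL1}. That section also suggests that some $H^\ell_{n,k,s}$ maximizes $\sigma_2'$ among all $k$-graphs of order $n$ with no matching of size $s$. We confirm this for large $n$.

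\begin{corollary}\label{cor:all}
Let $k\ge4$, let $n$ be sufficiently large and let $2\le s\le n/k$. If a $k$-graph $H$ of order $n$ has an edge and satisfies $\sigma_2'(H)>\sigma_2'(H^\ell_{n,k,s})$ for each $\ell\in\{1,k-1,k\}$, then $H$ has a matching of size $s$.
\end{corollary}

The stability theorem of \cite{ZZL1} extends to every $k$ for which $H^{k-1}_{n,k,n/k}$ is extremal.

\begin{theorem}\label{thm:stab}
For $k\in\{4,5,6\}$ there is $\varepsilon>0$ with the following property. Let $n$ be a sufficiently large multiple of $k$, and let $H$ be a $k$-graph of order $n$ with no isolated vertex and with $\sigma_2'(H)\ge\sigma_2'(H^{k-1}_{n,k,n/k})-\varepsilon n^{k-1}$. Then $H$ has a perfect matching or $H\subseteq H^{k-1}_{n,k,n/k}$.
\end{theorem}

Section 2 states our two main lemmas and the known results that we use. The lemmas are proved in Sections 3 and 4, and the results above in Section 5. We discuss what remains open in Section 6.

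\medskip
\noindent{\bf Notation:} From now on $k\ge4$ is fixed, $m=k-1$ and $N=\binom{n-1}{m}$. The \emph{link} of a vertex $v$ is the family of $m$-sets that form an edge with $v$. For a weight function $y$ and a set $A$, let $y(A)=\sum_{v\in A}y(v)$. We write $a_+=\max\{a,0\}$ and $\E[X;\mathcal A]=\E[X\mathbf 1_{\mathcal A}]$, and $\ee$ is Euler's number.

\section{Preliminaries and proof outline}

Call a vertex of $H$ \emph{low} if its degree is less than $\sigma_2'(H)/2$. No two low vertices are adjacent. Let
\[
q=(1-1/k)^{k-1},\qquad g=(1-1/k)^{k-2},\qquad c_k=\max\{2-2q,\,3q\}.
\]
Both $q$ and $g$ decrease with $k$, and $q>2/5$ exactly when $k\le6$. Hence $c_k=3q$ for $k\le 6$, $c_k=2-2q$ for $k\ge7$, and $\min\{2-2q,3q\}<6/5<c_k$. We need a further constant $\Lambda$, and we set $d_k=c_k-\Lambda(1-g)$. For $k\ge7$ let $\Lambda=0$. For $k\le6$ the values are as follows.
\[
\begin{array}{c|ccccc}
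k&q&g&c_k&\Lambda&d_k\\ \hline
4&27/64&9/16&81/64&5/16&289/256\\
5&0.4096&0.512&1.2288&1/8&1.1678\\
6&0.4018\ldots&0.4822\ldots&1.2056\ldots&1/25&1.1849\ldots
\end{array}
\]
In all cases $d_k>9/8$.

If $ks/n\to x$, then $\sigma_2'(H^1_{n,k,s})/N\to f_1(x)$ and $\sigma_2'(H^{k-1}_{n,k,s})/N\to f_2(x)$, where, with $t=mx/k$,
\[
f_1(x)=2-2(1-x/k)^m,\qquad f_2(x)=2t^m+m(1-t)t^{m-1}=3qx^m+gm(1-x)x^{m-1}.
\]
Both functions are strictly increasing on $[0,1]$. Let $f=\max\{f_1,f_2\}$, so that $f(1)=c_k$.

\begin{claim}\label{cl:calc}
For $0<z\le1$ we have $d_kz^m+m(1-z)z^{m-1}\le f_1(z)$, with strict inequality if $z<1$.
\end{claim}

\begin{proof}
Put $y=1/z-1\ge0$ and $P(y)=2(1+y)^m-2(1+y-1/k)^m-my$. The inequality says that $d_k\le P(y)$. The function $P$ is convex on $[0,\infty)$, with $P(0)=2-2q$ and $P'(0)=m(1-2g)$. If $k\ge6$, then $P(0)\ge d_k$ and $P'(0)>0$. If $k\le5$, then $P''\ge3$, so $P(y)\ge P(0)-P'(0)^2/6$. This is $290/256$ for $k=4$ and exceeds $1.179$ for $k=5$.
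\end{proof}

The proof of Theorem~\ref{thm:main} has three steps.

\smallskip
\noindent{\bf Step 1.} We prove a sharp bound for a sum of tail probabilities. For independent random variables $X_1,\dots,X_m$ and $b\ge0$, define
\[
\Phi=\PP\Bigl(\sum_iX_i\ge k,\ \min_iX_i\ge b\Bigr)+\PP\Bigl(\sum_iX_i\ge k-b\Bigr),\qquad
\Gamma=\frac1m\sum_{i=1}^m\PP\Bigl(\sum_{j\ne i}X_j\ge k-b\Bigr).
\]
In our application the $X_i$ are the weights of random vertices, and every edge has weight at least $k$. The two terms of $\Phi$ bound the degrees of a vertex of weight $0$ and of its lightest neighbor, which has weight $b$. The term $\Gamma$ is needed only for matchings that are not perfect.

\begin{lemma}\label{lem:prob}
Let $X_1,\dots,X_m$ be independent and nonnegative, each with mean $1$. For $b\ge0$ and $0\le\lambda\le\Lambda$,
\begin{equation}\label{eq:key}
\Phi+\lambda\Gamma\le c_k+\lambda g.
\end{equation}
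Suppose that equality holds and the $X_i$ are identically distributed. If $k\le6$, then $X_1\in\{0,k/m\}$ almost surely. If $k\ge7$, then $b=0$ and $X_1\in\{0,k\}$ almost surely.
\end{lemma}

\noindent{\bf Step 2.} We use Lemma~\ref{lem:prob} to describe the nearly extremal $k$-graphs. It is convenient to work with sequences of $k$-graphs whose orders $n$ tend to infinity. Asymptotic notation refers to such a sequence and is uniform over the vertices.

\begin{lemma}\label{lem:struct}
Suppose that $s\le n/k$ and $ks/n\to x\in(0,1]$. Consider a sequence of $k$-graphs $H$ of order $n$ with no isolated vertex, no matching of size $s$, and $\sigma_2'(H)\ge(f(x)-o(1))N$. Along a subsequence, one of the following holds.
\begin{itemize}
\item[(i)] $f(x)=f_1(x)$, only $o(n)$ vertices are low, and some set of $n-s$ vertices spans $o(n^k)$ edges.
\item[(ii)] $H\subseteq H^{k-1}_{n,k,s}$.
\end{itemize}
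\end{lemma}

\noindent{\bf Step 3.} We use the exact degree condition to find the matching when (i) holds and when $s=o(n)$.

\medskip
We rely on five known results. The first is the sharp form of Feige's inequality, due to Ling \cite[Corollary 1.2]{Ling}. The range $z\ge a$ was proved earlier in \cite{Fu}, and the case $z=a$ also in \cite{NW}.

\begin{theorem}\cite{Ling}\label{thm:feige}
Let $a,z>0$, and let $Y_1,\dots,Y_m$ be independent with $\E Y_i=0$ and $Y_i\ge-a$. Then
\[
\PP\Bigl(\sum_iY_i<z\Bigr)\ge\min\Bigl\{\frac z{z+a},\Bigl(1-\frac a{z+ma}\Bigr)^m\Bigr\}\ge\min\Bigl\{\frac z{z+a},\frac1\ee\Bigr\}.
\]
\end{theorem}

In particular, this probability is at least $q$ if $z=a$ and exceeds $q$ if $z>a$. The theorem also applies to fewer than $m$ variables, since we may add zeros.

In the next result the inequality is from \cite{Fu} and the equality case is due to Cao, Liu and Zhang \cite{CLZ}; see also \cite[Theorem 1.2]{CSW}.

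\begin{theorem}\cite{Fu,CLZ}\label{thm:iid}
Let $0\le\theta\le1/k$, and let $X_1,\dots,X_m$ be independent, identically distributed and nonnegative, with mean at most $k\theta$. Then $\PP(\sum_iX_i\ge k)\le1-(1-\theta)^m$. Equality holds only if $\PP(X_1=k)=\theta$ and $\PP(X_1=0)=1-\theta$.
\end{theorem}

The last three are a qualitative form of the absorbing lemma of Wang and Zhang, Kahn's version of the Frankl--R\"odl--Pippenger theorem, and a theorem of Daykin and H\"aggkvist. A \emph{fractional matching} is a function $\varphi:E(H)\to[0,1]$ with $\sum_{e\ni v}\varphi(e)\le1$ for every vertex $v$.

\begin{lemma}\cite{WZ}\label{lem:abs}
For every $\gamma>0$ there is $\rho>0$ such that the following is true for large $n$. Let $H$ be a $k$-graph of order $n$ with no isolated vertex and $\sigma_2'(H)>\frac65N$. Then $H$ has a matching $M$ with $|M|\le\gamma n$ such that $H[V(M)\cup R]$ has a perfect matching whenever $R\subseteq V(H)\setminus V(M)$, $|R|\le\rho n$ and $k$ divides $|R|$.
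\end{lemma}

\begin{theorem}\cite{Kahn}\label{thm:kahn}
For every $\eta>0$ there is $\eta'>0$ such that the following is true. If a $k$-graph of order $n$ has a fractional matching $\varphi$ with $\sum_{e\ni u,v}\varphi(e)\le\eta'$ for all $u\ne v$, then it has a matching of size at least $\sum_e\varphi(e)-\eta n$.
\end{theorem}

\begin{theorem}\cite{DH}\label{thm:dh}
A $k$-partite $k$-graph with parts of size $r$ has a perfect matching if every vertex has degree at least $(1-1/k)r^{k-1}$.
\end{theorem}

\section{Proof of Lemma \ref{lem:prob}}

If $b=0$, then $\Phi\le2-2q$ by Theorem~\ref{thm:feige}. For $k\ge7$ this is \eqref{eq:key}, and Theorem~\ref{thm:iid} gives the equality case.

If $k\le6$ and $b\le1$, then Feige's inequality for $m-1$ variables gives $\Gamma\le1-(1-1/m)^{m-1}<3/5$. The table shows that $6/5+3\lambda/5<c_k+\lambda g$. So for $b\le1$ and every $k$, the bound $\Phi\le6/5$ makes \eqref{eq:key} strict. This settles the case $b=0$, $k\le6$.

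Now let $b>0$. Every distribution on $[0,\infty)$ with mean $1$ is a mixture of distributions with mean $1$ supported on at most two points (see \cite[Section 2]{Ling}). The quantity $\Phi+\lambda\Gamma$ is linear in the distribution of each $X_i$. It therefore suffices to prove the following when each $X_i$ takes at most two values.
\begin{itemize}
\item[(a)] If $b>1$, then \eqref{eq:key} holds, with equality only if $k\le6$ and every $X_i$ takes the values $0$ and $k/m$.
\item[(b)] If $0<b\le1$, then $\Phi<2-2q$ or $\Phi\le6/5$.
\end{itemize}

Let $I$ be the set of $i$ for which $X_i$ is not constant and its smaller value is less than $b$. For $i\in I$, write the two values as $1-\gamma_i$ and $1+\beta_i$, where $0<\gamma_i\le1$ and $\beta_i>0$. Then $D_i=1+\beta_i-X_i$ takes the values $0$ and $\beta_i+\gamma_i$, has mean $\beta_i$, and satisfies
\[
\PP(D_i=0)=\frac1{1+\beta_i/\gamma_i}\le\frac1{1+\beta_i}.
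\]
With sums over $I$, put $D=\sum D_i$, $B=\sum\beta_i$ and $C=\sum_{i<j}\beta_i\beta_j$. Then $\E D=B$, $C\le B^2/2$, and
\begin{equation}\label{eq:p}
p:=\PP(D=0)\le\frac1{1+B+C}.
\end{equation}

\noindent{\bf Case 1:} $b>1$.

If $\Phi\le9/8$, then $\Phi+\lambda\Gamma<d_k+\lambda\le c_k+\lambda g$. So we may assume that $\Phi>9/8$. Then the first event in $\Phi$ has positive probability. Hence $I=\{1,\dots,m\}$, all $\beta_i\ge b-1$, and $B\ge1$. Let $h=B+b-1$, so that $h\le kB/m$. We have
\begin{equation}\label{eq:PhiD}
\Phi=\PP(D=0)+\PP(D\le h),\qquad \Gamma=\frac1m\sum_i\PP(D-D_i\le h-1-\beta_i).
\end{equation}
In particular, $p>1/8$.

\smallskip
\noindent{\bf Case 1.1:} $\Lambda(B-1)\ge1$.

By \eqref{eq:p} we have $B<7$. Therefore $k=4$ and $B\ge21/5$. If $b\ge4/3$, then all $\beta_i\ge1/3$, and
\[
\frac1p\ge\prod_i(1+\beta_i)\ge\Bigl(\frac43\Bigr)^2\Bigl(B+\frac13\Bigr)>8,
\]
a contradiction. So $b<4/3$, and Markov's inequality gives $\Gamma\le3/4$. Also $p<1/5$ by \eqref{eq:p}. Thus $\Phi+\lambda\Gamma<\frac65+\frac34\lambda<\frac{81}{64}+\frac9{16}\lambda$.

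\smallskip
\noindent{\bf Case 1.2:} $\Lambda(B-1)<1$.

Let $J=\{i:\beta_i+\gamma_i>h\}$ and $\xi=\sum_{i\in J}\beta_i/B$. The indices in $J$ contribute nothing to $\Gamma$. Each of the other events in \eqref{eq:PhiD} forces $D_j=0$ for all $j\in J$, which has probability at most $1/(1+\xi B)\le1/(1+\xi)$. Put $Z_i=D_i/h$ for $i\notin J$ and $Z_i=0$ for $i\in J$, so that $0\le Z_i\le1$. With $Z=\sum_iZ_i$ and $Z^i=Z-Z_i$, we obtain
\begin{equation}\label{eq:J}
(1+\xi)(\Phi+\lambda\Gamma)\le\PP(Z=0)+\PP(Z\le1)+\frac\lambda m\sum_{i\notin J}\PP(hZ^i\le h-1-\beta_i).
\end{equation}
Let $\Xi=\E[1-Z;\,0<Z\le1]$. The first two terms on the right sum to at most $\E(2-Z)_+-\Xi$.

For $i\notin J$, let $\mathcal A_i$ be the event $0<hZ^i\le h-1-\beta_i$. On $\mathcal A_i$ we have $0<Z\le1$, $Z^i\le(B-1)/h$, and $\E[1-Z\mid Z^i]=1-Z^i-\beta_i/h\ge1/h$. Hence $\E[Z^i;\mathcal A_i]\le(B-1)\Xi$, and
\[
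\PP(hZ^i\le h-1-\beta_i)\le\E(1-Z^i)_++(B-1)\Xi.
\]
The right side of \eqref{eq:J} is thus at most
\[
\E\Bigl[(2-Z)_++\frac\lambda m\sum_{i=1}^m(1-Z^i)_+\Bigr]-\bigl(1-\lambda(B-1)\bigr)\Xi .
\]

The expression in square brackets is convex in each $Z_i$. Its mean does not decrease if we replace the $Z_i$ by independent $\{0,1\}$-valued variables with the same means. It then equals $\phi(Z)$, where $\phi(0)=2+\lambda$, $\phi(1)=1+\lambda/m$ and $\phi(j)=0$ for $j\ge2$. This sequence is convex. By Hoeffding's theorem \cite{Hoe}, the mean of a convex function of a sum of $m$ independent Bernoulli variables with a given total mean is largest in the binomial case. So $\E\phi(Z)\le\psi(\E Z/m)$, where $\psi(t)=\E\phi(\mathrm{Bin}(m,t))$.

The function $\psi$ is convex and strictly decreasing, $\psi(1/k)=3q+\lambda g$, and $\psi(0)=2+\lambda<2\psi(1/k)$. Since $\E Z/m=(1-\xi)B/(mh)\ge(1-\xi)/k$, we conclude that
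\[
\Phi+\lambda\Gamma\le\frac{\xi\psi(0)+(1-\xi)\psi(1/k)}{1+\xi}\le3q+\lambda g\le c_k+\lambda g.
\]
Equality requires $k\le6$, $J=\emptyset$, $h=kB/m$ and $\Xi=0$. Then $\beta_i=b-1=B/m$ and $\beta_i+\gamma_i=h$ for all $i$. So $\gamma_i=B$, which forces $\gamma_i=B=1$. This proves (a).

\medskip
\noindent{\bf Case 2:} $0<b\le1$.

Let $\delta=1-b$ and $Y=\sum_{i\notin I}(X_i-1)$. Each summand of $Y$ is at least $-\delta$. Put $F(z)=\PP(Y<z)$ and $Z=\delta-B+D$. Since $\sum_iX_i=m+Y+B-D$,
\begin{equation}\label{eq:G}
\Phi=1+p-G,\qquad\text{where}\quad G=pF(1-B)+\E F(Z).
\end{equation}
Suppose that $I=\emptyset$, so that $\Phi=2-F(1)-F(\delta)$. If $\delta>0$, then $\Phi<2-2q$ by Theorem~\ref{thm:feige}. If $\delta=0$, then $Y=0$ and $\Phi=1$.

We may therefore assume that $I\ne\emptyset$. Now $Y$ has at most $m-1$ summands. We can thus bound an average of values of $F$ by treating the threshold as one more variable in Theorem~\ref{thm:feige}.

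\smallskip
\noindent{\bf Case 2.1:} $p>8/9$.

Here $B<1/8$. Let $Y'$ be independent of $Y$ and uniform on $\{-b/2,b/2\}$. Apply Theorem~\ref{thm:feige} to $Y+Y'$ with $a=1-b/2\ge\max\{\delta,1/2\}$ and $z=a-B$. Writing $y=B/a\le2B<1/4$, we have $z/(z+a)>3/7>q$ and
\[
\Bigl(1-\frac1{k-y}\Bigr)^m=q\Bigl(1-\frac y{m(k-y)}\Bigr)^m\ge q-\frac{qy}{k-y}\ge q-\frac B4.
\]
Hence $F(1-B)+F(\delta-B)=2\PP(Y+Y'<z)\ge2q-B/2$.

Let $\tau=1-2q>1/8$. For $i\in I$, put $r_i=\beta_i/\gamma_i$ and $z_i=\delta-B+\beta_i+\gamma_i$. With probability $pr_i$, the only nonzero term of $D$ is $D_i$, and then $Z=z_i$. We claim that $r_i(F(z_i)+\tau)>\beta_i/2$. If $\gamma_i\ge B$, then $z_i>\delta$, so $F(z_i)+\tau\ge1-q>1/2$, while $r_i\ge\beta_i$. If $\gamma_i<B$, then $r_i>8\beta_i$, and the claim holds again. It follows that
\[
\frac Gp\ge2q-\frac B2+\sum_{i\in I}r_iF(z_i)>2q-\tau\sum_{i\in I}r_i.
\]
By \eqref{eq:G}, $\Phi<1+\tau p(1+\sum r_i)\le1+\tau=2-2q$.

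\smallskip
\noindent{\bf Case 2.2:} $p\le8/9$.

We show that $G\ge p-1/5$, which gives $\Phi\le6/5$. Let $h=\max\{1,B\}$, $A=\delta+h$ and $L=\E(Z-A)_+$. Put $B'=B/h$ and $C'=C/h^2$.

\begin{claim}\label{cl:L}
$L/h\le C'/(1+B'+C')\le1/5$.
\end{claim}

\begin{proof}
For $i\in I$, let $V_i$ be independent variables with mean $0$ and values $-1$ and $\beta_i/h$. Let $V=\sum V_i$. Since $(X_i-1)/h$ has mean $0$ and lies in $[-1,\beta_i/h]$, convexity gives
\[
L/h\le\E(-V-1)_+=\E(V+1)_+-1.
\]
As $B'\le1$, we have $V+1\le0$ whenever two of the $V_i$ are negative. Summing over the other outcomes,
\[
\E(V+1)_+=\frac{1+B'+2C'}{\prod_{i\in I}(1+\beta_i/h)}\le\frac{1+B'+2C'}{1+B'+C'}.
\]
The second inequality of the claim follows from $C'\le B'^2/2$.
\end{proof}

\begin{claim}\label{cl:avg}
For $w_1,w_2\in[0,p]$, we have $G\ge\min\{\Sigma/A,\ \mu/\ee\}$, where
\[
\mu=w_1+w_2+1-p,\qquad \Sigma=w_1(1-B)+w_2(\delta-B)+\delta-L+p(B-\delta).
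\]
\end{claim}

\begin{proof}
Form a measure by placing mass $w_1$ at $1-B$, mass $w_2$ at $\delta-B$, and mass $1-p$ according to the distribution of $\min\{Z,A\}$ given $D>0$. Its total mass is $\mu$. Since $\E Z=\delta$, its first moment is $\Sigma$, which we may assume is positive. Let $Z^*$ be independent of $Y$ and have the normalized distribution, and let $z=\E Z^*=\Sigma/\mu$. Then $Z^*\le A$ and
\[
G\ge\mu\,\E F(Z^*)=\mu\,\PP\bigl(Y+(z-Z^*)<z\bigr).
\]
If $z<h$, apply Theorem~\ref{thm:feige} with $a=A-z>\delta$. If $z\ge h$, then $z>\delta\ge A-z$, and we apply it with $a=z$.
\end{proof}

It remains to choose $w_1,w_2$ so that $\mu\ge\ee(p-1/5)$ and $\Sigma\ge A(p-1/5)$. Let $\kappa=1+\ee/5=1.5436\ldots$.

First suppose that $B\le1$. Take $w_1=p$ and $w_2=w=(\ee p-\kappa)_+$. Then $w\le p$ because $p\le8/9$. We have $\mu\ge\ee(p-1/5)$ and
\[
\Sigma-A(p-1/5)=\delta(6/5-2p+w)+1/5-wB-L.
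\]
The coefficient of $\delta$ is nonnegative: this is clear for $p\le3/5$, and otherwise it is at least $6/5-\kappa+\frac35(\ee-2)>0$. If $w=0$, we are done by Claim~\ref{cl:L}. If $w>0$, then \eqref{eq:p} and Claim~\ref{cl:L} give
\begin{align*}
wB+L\le\frac{\ee B+C}{1+B+C}-\kappa B
&\le\Bigl(\frac{\ee B}{1+B}-\kappa B\Bigr)+\frac{B^2}2\bigl(1-(\ee-1)B\bigr)_+\\
&\le(\sqrt\ee-\sqrt\kappa)^2+\frac2{27(\ee-1)^2}<0.166+0.026<\frac15.
\end{align*}

Next suppose that $B>1$, so that $p<1/2$. Take $w_2=0$ and $w_1=w=((\ee+1)p-\kappa)_+$. Then $w\le\min\{p,1/3\}$, $\mu\ge\ee(p-1/5)$, and
\[
\Sigma-A(p-1/5)=\delta(6/5-2p)+B/5-L-w(B-1).
\]
If $w=0$, we are again done by Claim~\ref{cl:L}. If $w>0$, then $1+B+C<(\ee+1)/\kappa<2.41$ by \eqref{eq:p}. Using Claim~\ref{cl:L} and $2.41^2<6$, we get
\[
\frac{L+w(B-1)}B\le\frac C{2+C}+\frac{2(B-1)}{(2+C)(1+B+C)}=1-\frac2{1+B+C}<\frac15.
\]
This proves (b), and with it Lemma~\ref{lem:prob}.

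\section{Proof of Lemma \ref{lem:struct}}

Let $\theta=x/k$. As in \cite{AFHRRS}, we pass to vertex weights by linear programming duality. Approximate covers of the following kind are also used in \cite{CLZ}.

\begin{claim}\label{cl:cover}
There are a subgraph $H'\subseteq H$ on a set $V'$ of $n-o(n)$ vertices and a function $y:V'\to[0,\infty)$ such that $\deg_{H'}(v)\ge\deg_H(v)-o(N)$ for all $v\in V'$, $y(e)\ge1$ for all $e\in E(H')$, and
\[
y(V')<|V'|/k,\qquad y(V')\le s+o(n).
\]
\end{claim}

\begin{proof}
If $x<1$, let $H_1=H$. If $x=1$, then $\sigma_2'(H)>\frac65N$. In this case fix $\gamma>0$, take $\rho$ and $M$ from Lemma~\ref{lem:abs}, and let $H_1=H-V(M)$. Every matching of $H_1$ then leaves more than $\rho n$ of its vertices uncovered, since otherwise $H$ has a matching of size $\lfloor n/k\rfloor\ge s$. In both cases the matching number $\nu$ of $H_1$ satisfies $\nu<s$ and $\nu\le|V(H_1)|/k-\Omega(n)$.

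Maximize $\sum_e\varphi(e)$ over the fractional matchings of $H_1$ with $\varphi(e)\le n^{3/2-k}$ for all $e$. Every pair of vertices receives weight at most $n^{-1/2}$, so the maximum is at most $\nu+o(n)$ by Theorem~\ref{thm:kahn}. By duality, there are nonnegative numbers $y_0(v)$ and $z_e$ such that $y_0(e)+z_e\ge1$ for every edge $e$ of $H_1$, and
\[
y_0(V(H_1))+n^{3/2-k}\sum_ez_e\le\nu+o(n).
\]
At most $n^{k-1/4}$ edges have $z_e>n^{-1/4}$. Delete them, together with the at most $kn^{7/8}$ vertices that lie in more than $n^{m-1/8}$ of them. Call the result $H'$, and let $y=y_0/(1-n^{-1/4})$. This proves the claim for $x<1$. For $x=1$ we lose a further $O(\gamma n)$ vertices and $O(\gamma N)$ from each degree, and the claim follows by letting $\gamma$ tend to $0$ sufficiently slowly.
\end{proof}

List $V'$ as $v_1,v_2,\dots$ in nonincreasing order of weight. Let $j$ be the least index with $y(\{v_1,\dots,v_j\})<j/k$. Then $j\le ky(V')+1\le ks+o(n)$. Let $l\ge j$ be the least index such that all vertices after $v_l$ are low in $H$. Put $U=\{v_1,\dots,v_l\}$, $R=V'\setminus U$ and $v=v_l$. No edge of $H$ has two vertices in $R$. Passing to a subsequence, we may assume that $|U|/n\to z$ and that the same case below occurs for all $n$.

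The average $\mu$ of $y$ on $U$ satisfies $y(v)\le\mu<1/k$ and $z\mu\le\theta+o(1)$. For $u\in U$ define
\[
\omega(u)=\min\Bigl\{k,\ \frac{k(y(u)-y(v))}{1-ky(v)}\Bigr\}\in[0,k].
\]
Then $\omega(v)=0$, and the average of $\omega$ on $U$ is at most $k\mu<1$. Since $y\le y(v)$ on $R$,
\begin{equation}\label{eq:omega}
\omega(e\cap U)\ge k\qquad\text{for every }e\in E(H').
\end{equation}
We let $X_1,\dots,X_m$ be the $\omega$-weights of $m$ independent uniformly random vertices of $U$.

\medskip
\noindent{\bf Case 1:} $v$ is not low.

Let $P=\PP(\sum_iX_i\ge k)$. By Theorem~\ref{thm:iid} and concavity,
\[
zP\le z\bigl(1-(1-\mu)^m\bigr)\le1-(1-z\mu)^m\le f_1(x)/2+o(1).
\]
By \eqref{eq:omega}, each vertex of $R\cup\{v\}$ lies in at most $(z^mP+o(1))N$ edges of $H'$ whose other vertices are all in $U$. For a vertex of $R$, these are all its edges in $H'$. The vertex $v$ lies in at most $(m(1-z)z^{m-1}P+o(1))N$ edges of $H'$ that meet $R$.

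If $v$ has a neighbor $w\in R$, then $\sigma_2'(H)\le\deg(v)+\deg(w)$. If it has none, we use $\sigma_2'(H)\le2\deg(v)$. Either way,
\[
f(x)\le z^{m-2}\bigl(m-(m-2)z\bigr)\cdot zP+o(1).
\]
As $m\ge3$, the factor $z^{m-2}(m-(m-2)z)$ is strictly increasing on $[0,1]$ and equals $2$ at $z=1$. Hence $f(x)=f_1(x)$, $z=1$ and $P\to1-(1-\theta)^m$.

Along a subsequence, $X_1$ converges in distribution to a variable with mean at most $k\theta$. The event defining $P$ is closed, so by the portmanteau theorem the limit attains equality in Theorem~\ref{thm:iid}. We have shown the following.
\begin{itemize}
\item[$(*)$] $f(x)=f_1(x)$. There are $s+o(n)$ vertices of weight $k-o(1)$ and $n-s+o(n)$ vertices of weight $o(1)$. Some vertex of weight $o(1)$ is not low.
\end{itemize}

We check that $(*)$ implies (i). Let $A$ be an $s$-set that differs in $o(n)$ vertices from the set of vertices of weight $k-o(1)$. By \eqref{eq:omega}, its complement spans $o(n^k)$ edges of $H'$, and hence of $H$. Take a vertex of weight $o(1)$ that is not low. Its link has at least $(1-(1-\theta)^m-o(1))N$ members, and only $o(N)$ of them miss $A$. So the link contains all but $o(N)$ of the $m$-sets that meet $A$. No member of the link contains two low vertices. Since $m\ge3$, there are only $o(n)$ low vertices.

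\medskip
\noindent{\bf Case 2:} $v$ is low.

Now $l=j$, so $z\le x$, and $v$ has no neighbor in $R$. Since no edge has two vertices in $R$, every vertex of $H$ has degree at most $(z^m+m(1-z)z^{m-1}+o(1))N$. In particular $z>0$.

Suppose that $v$ is isolated in $H'$ for infinitely many $n$. For these $n$ we have $\deg_H(v)=o(N)$. As $v$ has a neighbor in $H$, Claim~\ref{cl:calc} gives $f(x)\le z^m+m(1-z)z^{m-1}<f_1(z)$, a contradiction. So we may assume that $v$ has a neighbor in $H'$.

Increase $\omega$ on $U\setminus\{v\}$, within $[0,k]$, until its average on $U$ is $1$. This preserves \eqref{eq:omega}. Let $u$ be a neighbor of $v$ in $H'$ of least weight, and put $b=\omega(u)$. By \eqref{eq:omega}, the degrees of $v$ and $u$ in $H'[U]$ sum to at most $(z^m\Phi+o(1))N$. Also, $u$ lies in at most $(m(1-z)z^{m-1}\Gamma+o(1))N$ edges of $H'$ that meet $R$.

Pass to a subsequence along which $b$ converges and $X_1$ converges in distribution. The events in $\Phi$ and $\Gamma$ are closed conditions on $(X_1,\dots,X_m,b)$. By the portmanteau theorem, the limiting distribution and the limit of $b$ satisfy
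\begin{equation}\label{eq:limit}
f(x)\le z^m(\Phi+\lambda\Gamma),\qquad\text{where}\quad\lambda=m(1-z)/z.
\end{equation}
If $\lambda>\Lambda$, then $z<1$, and Lemma~\ref{lem:prob} gives $\Phi+\lambda\Gamma\le c_k+\Lambda g+\lambda-\Lambda=d_k+\lambda$. By Claim~\ref{cl:calc} we get $f(x)<f_1(z)$, a contradiction. So $\lambda\le\Lambda$.

If $k\ge7$, then $\lambda=0$ and $z=x=1$, so \eqref{eq:limit} forces equality in \eqref{eq:key}. By Lemma~\ref{lem:prob}, $b\to0$ and the limiting distribution is supported on $\{0,k\}$. The vertex $u$ is not low, because it is adjacent to $v$. Thus $(*)$ holds, and so does (i).

Let $k\le6$. By \eqref{eq:limit} and \eqref{eq:key}, $f(x)\le z^m(3q+\lambda g)=f_2(z)$. Hence $z=x$, $f(x)=f_2(x)$, and equality holds in \eqref{eq:key}. By Lemma~\ref{lem:prob}, the set $U$ contains a set $T_0$ of $ms+o(n)$ vertices of weight $k/m+o(1)$, and all but $o(n)$ of its other vertices have weight $o(1)$. By \eqref{eq:omega}, an edge of $H'$ that avoids these $o(n)$ exceptions has at least $m$ vertices in $T_0$. With $t=mx/k$, all but $o(n)$ vertices outside $T_0$ therefore have degree at most $(t^m+o(1))N$. They are low, because $f_2(x)>2t^m$.

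Let $W$ be the set of low vertices and $T=V(H)\setminus W$. We have shown that $|T|\le ms+o(n)$. If $|T|\le ms-1$, then (ii) holds. Suppose instead that $|T|\ge ms$ for all large $n$.

Call a $k$-set \emph{admissible} if it has at most one vertex in $W$; every edge is admissible. A vertex of $W$ lies in $(t^m+o(1))N$ admissible sets, and a vertex of $T$ lies in $(f_2(x)-t^m+o(1))N$. Every vertex of $W$ has a neighbor in $T$. Every vertex of $T$ has a neighbor in $W$, since otherwise its degree is at most $(t^m+o(1))N$ and it is low. The bound on $\sigma_2'(H)$ now shows that every vertex lies in only $o(N)$ admissible non-edges.

Let $a=(s-|W|)_+=o(n)$, and greedily choose $a$ disjoint edges inside $T$. Since $n\ge ks$, we have $|T|\ge ms+a$. So at least $m(s-a)$ vertices of $T$ remain uncovered. Split $m(s-a)$ of them into $m$ equal parts, and take $s-a$ vertices of $W$ as a last part. Theorem~\ref{thm:dh} gives $s-a$ further disjoint edges. Thus $H$ has a matching of size $s$. This contradiction finishes the proof of Lemma~\ref{lem:struct}.

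\section{Proofs of the main results}

Theorem~\ref{thm:stab} follows at once from Lemma~\ref{lem:struct}. If it failed, there would be a sequence of counterexamples satisfying the hypotheses of the lemma with $x=1$. Outcome (i) is impossible because $f_1(1)<f_2(1)$ for $k\le6$, and a counterexample does not satisfy (ii).

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that there is a sequence of counterexamples with $n\to\infty$. We may assume that $ks/n\to x\in[0,1]$. Let $W$ be the set of low vertices. Every vertex outside $W$ has degree greater than $d:=N-\binom{n-s}m$. Hence, if $|T|=s-t$ with $t\ge1$, then every $v\notin T\cup W$ satisfies
\begin{equation}\label{eq:exact}
\deg_{H-T}(v)>\binom{n-s+t-1}m-\binom{n-s}m\ge(t-1)\binom{n-s}{m-1}.
\end{equation}

\noindent{\bf Case 1:} $x=0$.

We use the standard greedy argument for vertices of large degree. Every pair of vertices lies in at most $K=\binom{n-2}{k-2}$ edges. Let $T$ be the set of vertices of degree greater than $k(s-1)K$. Each of them lies in an edge that avoids any $k(s-1)$ other given vertices. Therefore $t:=s-|T|\ge1$, and $H-T$ has no matching of size $t$. The vertices of a maximal matching meet all edges, so $H-T$ has at most $k^2(t-1)sK$ edges.

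Compare this with \eqref{eq:exact}, using $\binom{n-s}{m-1}\ge K/2$. If $t=1$, no vertex lies outside $T\cup W$. If $t\ge2$, at most $2k^3s$ do. So only $O(s)$ vertices are not low. Every edge has at most one low vertex, and hence every degree is $O(ns^{k-2})$. This is $o(sn^{k-2})$, because $k\ge4$ and $s=o(n)$. But some vertex has degree greater than $d\ge(s-1)K/2$, a contradiction.

\medskip
\noindent{\bf Case 2:} $x>0$.

Apply Lemma~\ref{lem:struct}. If $H\subseteq H^{k-1}_{n,k,s}$, consider a vertex outside the distinguished $(ms-1)$-set and one of its neighbors. Their degrees sum to at most $\sigma_2'(H^{k-1}_{n,k,s})$, a contradiction. So (i) holds. Thus $|W|=o(n)$, and there is a partition $V(H)=A\cup B$ such that $|A|=s$ and $B$ spans $o(n^k)$ edges.

Let $r=f_1(x)/2$. For a vertex $v$, let $\alpha(v)N$ be the number of $m$-subsets of $V(H)\setminus\{v\}$ that meet $A$ and are not in the link of $v$. Let $\beta(v)N$ be the number of members of the link that lie in $B$. Then
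\[
\deg(v)=\bigl(r-\alpha(v)+\beta(v)+o(1)\bigr)N.
\]
Since $\sum_{v\in B}\beta(v)=o(n)$, there is a set $B_1\subseteq B$ of size $|B|-o(n)$ on which $\beta=o(1)$.

Put $W_0=W$ if $x<1$, and $W_0=\emptyset$ if $x=1$. Then $|W_0|\le n-ks$ for large $n$, and we claim that
\begin{equation}\label{eq:ab}
\alpha(v)\le\beta(v)+o(1)\qquad\text{for all }v\notin W_0.
\end{equation}
For $v\notin W$ this follows from $\deg(v)>d$. If $x=1$, then $\sigma_2'(H)>\frac65N$, so every vertex has degree greater than $N/5>\binom{n-|B_1|}m$. It therefore has a neighbor in $B_1$, whose degree is at most $(r+o(1))N$. Hence every degree is at least $(r-o(1))N$, which proves \eqref{eq:ab}.

Summing \eqref{eq:ab} over $B\setminus W_0$, we see that all but $o(n^k)$ of the $k$-sets meeting both $A$ and $B$ are edges. In particular, $\beta(v)=1-r-o(1)$ for all but $o(n)$ vertices $v\in A$. Fix a sufficiently small constant $c=c(k,x)>0$, and let
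\[
T=\{v:\beta(v)\ge c\},\qquad S=V(H)\setminus T,\qquad T_0=\{v\in T:\beta(v)<1-r-c\}.
\]
The sets $T\triangle A$ and $T_0$ have size $o(n)$. Let $t=s-|T|$, so that $|t|=o(n)$.

We first choose a matching $M_1$ of size $|t|$. If $t\le0$, we greedily take edges with exactly two vertices in $T$; there are $\Omega(n^k)$ such edges. If $t\ge1$, we take edges inside $S$. To see that this is possible, note that by \eqref{eq:exact}, $H[S]$ has more than $c_0(t-1)N$ edges, where $c_0>0$ depends only on $k$. Its maximum degree is at most $2cN$. As $2ck<c_0$, a maximal matching of $H[S]$ has at least $t$ edges.

Each vertex of $T$ lies in at least $(c-o(1))N$ edges whose other vertices are in $S$. Using such edges, we greedily extend $M_1$ to a matching $M_2$ of size $o(n)$ that covers $T_0$. Let $T'=T\setminus V(M_2)$. By the choice of $M_1$ we have $|M_2|+|T'|=s$, so exactly $n-ks+m|T'|$ vertices of $S$ are uncovered. Choose $m|T'|$ of them outside $W_0$ and split them into $m$ equal parts.

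Consider the $k$-partite subgraph on these parts and $T'$. Every vertex lies in at most $(c+o(1))N$ crossing $k$-sets that are not edges. For the vertices of $T'$ this follows from the definition of $T_0$, and for the others from \eqref{eq:ab}. Since $|T'|=s-o(n)$ and $c$ is small, Theorem~\ref{thm:dh} gives a perfect matching of this subgraph. Together with $M_2$ it forms a matching of size $s$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:all}]
We argue as in \cite[Section 5]{ZZL1}. Delete the isolated vertices, and let $n'$ vertices remain. Then $2\binom{n'-1}m\ge\sigma_2'(H)$. The hypothesis for $\ell=k$ gives $n'\ge ks$. The hypothesis for $\ell=1$ gives $\binom{n'-1}m>\binom{n-2}{k-2}$, so $n'\ge n_0$ when $n$ is large. Both $\sigma_2'(H^1_{n,k,s})$ and $\sigma_2'(H^{k-1}_{n,k,s})$ are nondecreasing in $n$. Hence Theorem~\ref{thm:main} applies to the remaining $k$-graph.
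\end{proof}

\section{Concluding remarks}

Together with \cite{ZZL1,ZZL2}, our results give the degree sum threshold for all $k\ge3$ and all $2\le s\le n/k$, once $n$ is large in terms of $k$. The proof uses compactness, so it gives no explicit value of $n_0$.

We have not determined how far the bound in Theorem~\ref{thm:stab} can be lowered. For $k=3$, Wang and Zhang \cite{WZ} showed that the corresponding bound cannot be lowered all the way to $\sigma_2'(H^1_{n,3,n/3})$. They conjectured that the correct value is $(128/225+o(1))n^2$, and we do not settle this. For $k\ge7$ the following question has a positive answer by Theorem~\ref{thm:main}, so three values of $k$ remain.

\begin{problem}
Let $k\in\{4,5,6\}$ and let $n$ be a sufficiently large multiple of $k$. Suppose that a $k$-graph $H$ of order $n$ has no isolated vertex and no perfect matching, and that $\sigma_2'(H)>\sigma_2'(H^1_{n,k,n/k})$. Must $H$ be a subgraph of $H^{k-1}_{n,k,n/k}$?
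\end{problem}

\end{document}
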